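\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\eg}{\widetilde{g}_4}
\newcommand{\ieg}{\widetilde{ig}_4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cx}[1]{\mathsf{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}

\title{Isotopy-equivariantly slice knots of large equivariant genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which pairs of integers occur as the isotopy-equivariant and equivariant slice genera of a strongly invertible knot: the obvious inequality is the only constraint. In particular, a knot may bound a disk which is smoothly isotopic to its symmetric image and still have arbitrarily large equivariant genus. We also improve the lower bound $\lceil m/2\rceil$ of Borodzik-Dai-Mallick-Stoffregen for the $m$-fold sum of the positron knot to the exact value $m$, and we show that the gap between the two genera is unbounded in the topological category.
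\end{abstract}

\maketitle

\section{Introduction}

Let $(K,\tau)$ be a strongly invertible knot, and extend $\tau$ linearly over $B^4$. There are two ways in which a slice surface $\Sigma$ for $K$ can respect the symmetry. Asking that $\tau\Sigma=\Sigma$ leads to the \emph{equivariant slice genus} $\eg(K)$ \cite{Sakuma,BI}. Asking only that $\tau\Sigma$ be isotopic to $\Sigma$ rel boundary leads to the \emph{isotopy-equivariant slice genus} $\ieg(K)\leq\eg(K)$ \cite{DMS}, which is tied to the study of exotic disks \cite{Hayden,HS,Sano}. Borodzik-Dai-Mallick-Stoffregen \cite[Theorem 1.3]{BDMS} were the first to separate the two. For Hayden's positron knot $J=17nh_{74}$, they used a Borel version of Bar-Natan homology to prove
\begin{equation}\label{eq:old}
\eg(\#_mJ)\geq\lceil m/2\rceil \qquad\text{and}\qquad \ieg(\#_mJ)=1.
\end{equation}
This leaves three questions. Can the two genera differ when $\ieg=0$? What is the true value of $\eg(\#_mJ)$? Can the gap be large for locally flat surfaces? We take these in turn.

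\subsection{The geography of the two genera}
Our main result is that an isotopy-equivariant slice disk places no bound on the equivariant genus.

\begin{thm}\label{thm:main}
There is a strongly invertible knot $K$ with Alexander polynomial one such that
\[
\ieg(\#_mK)=0\qquad\text{and}\qquad \eg(\#_mK)=m
\]
for all $m\geq1$. More generally, for all integers $0\leq b\leq c$, the knot $K_{b,c}=(\#_bT_{2,3})\,\#\,(\#_{c-b}K)$ satisfies
\[
g_4(K_{b,c})=\ieg(K_{b,c})=b\qquad\text{and}\qquad\eg(K_{b,c})=c.
\]
The lower bounds on $\eg$ hold for every smooth involution of $B^4$ extending $\tau$.
\end{thm}

Thus $\ieg\leq\eg$ is the only relation between the two genera. The last sentence goes beyond \eqref{eq:old}, which concerns only the linear extension.

The knot $K$ has four ribbon bands $a_1,a_2,\tau a_1,\tau a_2$, each of which gives a slice disk by itself. Bands that are consecutive in this cyclic order give isotopic disks. Going halfway around the cycle therefore carries a disk to its symmetric image. For the lower bound we pass to the quotient by $\tau$. An invariant surface gives rise to a possibly non-orientable surface there, to which we apply the invariant $\upsilon$ of Ozsv\'ath-Stipsicz-Szab\'o.

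\subsection{The positron knot}
The bound in \eqref{eq:old} is off by a factor of two.

\begin{thm}\label{thm:J}
Let $J$ be the positron knot, given by the symmetric diagram of Section~\ref{sec:diagram}. Then $\eg(\#_mJ)=m$ for all $m\geq 1$.
\end{thm}

The source of the diagram is discussed in Remark~\ref{rmk:diagram}. In \cite[Section 6.3]{BDMS}, a computer calculation narrows the relevant part of the Borel complex down to two possibilities, and the factor of two is the cost of allowing both. We instead work at the chain level, where Smith theory reduces the problem to a relation among four resolutions.

\subsection{The topological category}
Write $\eg^{\,\mathrm{top}}$ for the least genus of a locally flat surface invariant under some locally linear extension of $\tau$. Write $\ieg^{\,\mathrm{top}}$ for the version of $\ieg$ defined using locally flat surfaces and topological isotopies. In \cite[Appendix A]{BDMS} these are separated by a gap of at least one.

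\begin{thm}\label{thm:top}
For every $m\geq1$ there is a strongly invertible knot $L_m$ with
\[
\ieg^{\,\mathrm{top}}(L_m)\leq2\qquad\text{and}\qquad\eg^{\,\mathrm{top}}(L_m)=m.
\]
\end{thm}

\begin{rmk}
This falls short of a topological analogue of Theorem~\ref{thm:main}. We do not know whether the constant $2$ can be replaced by $0$.
\end{rmk}

\subsection{Comparison with other works}
The invariants of \cite{DMS,Sano,Sano2} bound $\ieg$, so they cannot obstruct the knots $\#_mK$. The recent Floer-theoretic bounds of Framba \cite{Framba} and Xiao \cite{Xiao} apply to restricted classes of equivariant cobordisms. To our knowledge, no knot with $\ieg=0<\eg$ in the smooth category has appeared before.

Several of our tools come from elsewhere. Quotient knots and lifts of $\tau$ to the branched double cover appear in Boyle-Issa \cite{BI}. Boyle-Chen \cite{BC} use quotient knots to bound equivariant unknotting numbers, and the Klein four-group cover in Section~\ref{sec:quotient} is the one studied by Gille-Robert \cite{GR}. Theorem~\ref{thm:J} rests on the genus bound and connected sum formula of \cite{BDMS}. Explicit Khovanov cycles for $J$ were first used by Hayden-Sundberg \cite{HS}, and our subcomplex is of the kind found in extreme Khovanov homology \cite{GMS}.

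The signature in Section~\ref{sec:top} is a four-dimensional counterpart of the equivariant Blanchfield pairing of Miller-Powell \cite{MP}. It is closely related to the signatures of Di Prisa \cite{DP} and Ielo \cite{Ielo}, who give genus bounds of the same type with smaller constants. The upper bound in Theorem~\ref{thm:top} is an application of the classification of Conway-Piccirillo-Powell \cite{CPP}.

\section{Background and Preliminaries}

Everything is smooth until Section~\ref{sec:top}.

\subsection{Strongly invertible knots}
An orientation-preserving involution of $S^3$ with fixed points is conjugate to a rotation \cite{Waldhausen}. A strongly invertible knot $K$ cuts the axis into two \emph{half-axes}. A half-axis $h$ determines the \emph{quotient knot}
\[
q(K,h)=(K\cup h)/\tau\subset S^3/\tau\cong S^3 .
\]
We form equivariant connected sums so that the chosen half-axes merge. The quotient knot of a sum is then the sum of the quotient knots. Both $\eg$ and $\ieg$ are subadditive, as one sees by taking boundary sums.

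We use two standard facts about unlinks. A strongly invertible unknot is standard \cite{Marumoto}, so it bounds an invariant disk. Any two systems of disjoint disks in $S^3$ bounded by the same unlink become isotopic rel boundary when pushed into $B^4$ \cite{Livingston}. We call these the \emph{trivial disks}.

\subsection{The invariant $\upsilon$}
Let $\upsilon(q)=\Upsilon_q(1)$. Our conventions are $\sigma(T_{2,3})=-2$ and $\upsilon(T_{2,3})=-1$. By \cite{OSS1}, $\upsilon$ is additive and changes by at most $g$ under a cobordism of genus $g$. It equals $\sigma/2$ for alternating knots. For L-space knots it is determined by the Alexander polynomial, and $\upsilon(T_{3,4})=-2$. Set
\[
\varphi(q)=\tfrac12\sigma(q)-\upsilon(q).
\]

Let $S$ be a connected, possibly non-orientable surface bounded by $q$ in a contractible $4$-manifold $Z$ with $\partial Z=S^3$. Write $e(S)$ for its normal Euler number relative to the Seifert framing, and $\Sigma_2(Z,S)$ for the branched double cover. The intersection form of this cover is nondegenerate of rank $b_1(S)$, and the $G$-signature theorem gives the formula of Gordon-Litherland \cite{GL}:
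\begin{equation}\label{eq:GL}
\sigma(q)=\sign\Sigma_2(Z,S)+\tfrac12e(S).
\end{equation}
When $Z=B^4$, Ozsv\'ath-Stipsicz-Szab\'o \cite[Theorem 1.1]{OSS2} prove
\begin{equation}\label{eq:OSS}
\left|\upsilon(q)-\tfrac14e(S)\right|\leq\tfrac12b_1(S).
\end{equation}

Finally, let $A$ be an annulus from $q'$ to $q$ in a simply connected cobordism from $S^3$ to $S^3$ with intersection form $\langle-1\rangle^N$. Suppose $[A]=(d_1,\dots,d_N)$ and exactly $n$ of the $d_i$ are odd. Zemke's inequality \cite[Theorem 1.1]{Zemke} at $t=1$ reads
\begin{equation}\label{eq:Zemke}
\upsilon(q)-\upsilon(q')\ \geq\ \sum_{i}\max_{c\text{ odd}}\frac{1-c^2+2cd_i-2d_i^2}{4}\ =\ \frac{[A]^2+n}{4}.
\end{equation}

\section{Quotient Knots and the Equivariant Genus}\label{sec:quotient}

The quotient of $B^4$ by a nonlinear involution is not known to be a ball, so we first extend one half of \eqref{eq:OSS}.

\begin{lem}\label{lem:bplus}
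For $q$, $S$ and $Z$ as above, $\varphi(q)\leq b^+(\Sigma_2(Z,S))$.
\end{lem}

\begin{proof}
By \eqref{eq:GL}, it suffices to show that $\upsilon(q)\geq\frac14e(S)-\frac12b_1(S)$.

Take a small ball around an interior point of $S$. Choose disjoint arcs on $S$, running from this ball to itself, such that the rest of $S$ is a collar of $q$. Since $Z$ is simply connected, each arc cobounds a generically immersed disk with an arc on the boundary of the ball. We take these disks to lie outside the ball and to be normal to $S$ along the arcs.

Their interiors meet $S$ in $n$ points, say, and the disks have finitely many double points among themselves. Blow up at all of these points. In $Z\#N\overline{\mathbb{CP}}{}^2$, the proper transforms of the disks are embedded and disjoint, and their interiors miss the proper transform $\widetilde S\cong S$. We have $e(\widetilde S)=e(S)-n$, and $\widetilde S$ has odd intersection with exactly $n$ of the exceptional spheres.

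Adding neighborhoods of the disks to the small ball produces a larger ball $B'$. Then $S'=\widetilde S\cap B'$ is diffeomorphic to $S$, and the rest of $\widetilde S$ is an annulus $A$ from $q'=\partial S'$ to $q$. Since $e(S)-n=e(S')+[A]^2$, the inequalities \eqref{eq:Zemke} and \eqref{eq:OSS} give
\[
\upsilon(q)\geq\upsilon(q')+\tfrac14\big(e(S)-e(S')\big)\geq\tfrac14e(S)-\tfrac12b_1(S).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:bound}
Let $(K,\tau)$ be a strongly invertible knot and $h$ a half-axis. Suppose $K$ bounds a connected orientable surface $\Sigma\subset B^4$ which is invariant under some smooth involution extending $\tau$. Then
\[
g(\Sigma)\geq\varphi(q(K,h))-\tfrac12\sigma(K).
\]
\end{thm}

\begin{proof}
Denote the extension by $\tau$. By Smith theory its fixed set is a disk $\Phi$. The quotient $Z=B^4/\tau$ is a smooth manifold with boundary $S^3$. It is simply connected because $\tau$ has a fixed point, and it is rationally acyclic, so it is contractible.

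The involution reverses the orientation of $\Sigma$. Hence $\Sigma\cap\Phi$ is a $1$-manifold, consisting of one arc and some circles. Color the regions of $\Phi\smallsetminus\Sigma$ alternately black and white, with $h$ adjacent to a black region. Let $S\subset Z$ be the union of $\Sigma/\tau$ and the black regions, with corners smoothed. Every region is adjacent to $\Sigma$, so $S$ is a connected surface. Its boundary is $q(K,h)$.

Let $W=\Sigma_2(B^4,\Sigma)$, with deck transformation $\iota$. Let $\tau'$ be the lift of $\tau$ which fixes the preimage of the other half-axis pointwise. Then $\iota$ and $\tau'$ generate a Klein four-group. Near a point over $\Sigma\cap\Phi$, this group acts on $\R\times\R^3$ through the diagonal matrices of $SO(3)$. In this model the two sides of $\Sigma\cap\Phi$ in $\Phi$ lift to the fixed planes of $\tau'$ and $\iota\tau'$. So the fixed set of $\tau'$ lies over the white regions, and that of $\iota\tau'$ lies over the black regions. It follows that $W/\tau'=\Sigma_2(Z,S)$.

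By transfer, $b^+(W/\tau')\leq b^+(W)=g(\Sigma)+\frac12\sigma(K)$. Now apply Lemma~\ref{lem:bplus}.
\end{proof}

\section{An Isotopy-Equivariantly Slice Knot}

We obtain $K$ from a symmetric genus-two Seifert surface for the unknot, by a surgery which becomes trivial as soon as any one of the four bands is cut.

\subsection{The standard surface}
Let $\tau(z,w)=(w,z)$ on $S^3\subset\mathbb{C}^2$. The Clifford torus $|z|=|w|$ is invariant and contains the axis. Remove a small invariant disk around the point $z=w\in\R_{>0}$ to obtain a surface $T$ with unknotted boundary. Let $a=T\cap\{w\in\R_{>0}\}$. The arcs $a$ and $\tau a$ are disjoint and miss the axis. Cutting $T$ along either of them gives an unknotted, untwisted annulus, and cutting along both gives a disk.

The quotient $M=T/\tau$ is a M\"obius band whose boundary is isotopic to the image of the axis. It is therefore an unknotted band with one half-twist. Orient $S^3$ so that this half-twist is positive.

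Let $F_0=T\natural T$ be the equivariant boundary sum, with arcs $a_1,\tau a_1$ in the first summand and $a_2,\tau a_2$ in the second. One half-axis $h$ of $\partial F_0$ lies on $F_0$; call the other $h'$. The quotient surface is $G_0=M\natural M$.

\subsection{The surgery}
We need a second picture of $G_0$. Draw the Borromean rings as an unknot $\beta$ together with the Bing pattern $k_1\cup k_2$ in its complement. Then $\beta$ bounds disks $\Delta_1$ and $\Delta_2$ with disjoint interiors, where $\Delta_i$ meets $k_i$ in two points of opposite sign and misses the other component. The sphere $\Delta_1\cup\Delta_2$ separates the two clasps of the pattern. Let $r$ be a short arc joining $k_1$ to $k_2$ at one clasp. We record two properties.
\begin{enumerate}
\item The graph $k_1\cup r\cup k_2$ is a planar handcuff graph in $S^3$. Indeed, $k_1\cup k_2$ is the closure of the $2$-braid $\sigma_1^2\sigma_1^{-2}$, and $r$ runs straight across between the two strands.
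\item The band sum $k$ of $k_1$ and $k_2$ along $r$ is the Whitehead pattern in the complement of $\beta$.
\end{enumerate}
The two clasps have opposite signs. We may therefore choose the clasp containing $r$, and a sign $\epsilon=\pm1$, so that $\epsilon$-surgery on $\beta$ turns $k$ into the right-handed trefoil.

Thicken each $k_i$ to a M\"obius band with one positive half-twist, and thicken $r$ to a band joining them, so that $k$ lies on the resulting surface. By (1) this surface is isotopic to $G_0$, and we identify the two.

Let $B$ be the complement of a small ball around $r$. It contains $\Delta_1\cup\Delta_2$. It meets $G_0$ in two rectangles $s_1$ and $s_2$, which form a trivial tangle by (1). We may assume that the image of $a_i$ is a cocore of $s_i$. Because the tangle is trivial, an isotopy preserving $G_0$ shrinks $B$ to a small neighborhood of the two cocores together with an arc joining them. By general position, we may thus assume that \emph{$B$ misses the axis}.

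Choose an arc $\rho$ which starts on $\beta$, runs to $\partial B$, and continues outside $B$ to an interior point of $h'$. We require its interior to miss $G_0$, $\Delta_1\cup\Delta_2$ and the axis.

Now lift to the double cover. The preimage of $B$ consists of two disjoint balls. We identify $B$ and its contents with one of them, and name the arcs so that $a_i\subset s_i$. Take a thin annulus with one boundary component equal to $\beta$, leaving $\beta$ in the direction of $\rho$. Join it to its image under $\tau$ by an invariant band along $\rho\cup\tau\rho$ which contains a segment of $h'$. The result is an invariant pair of pants $P$, disjoint from $F_0$, with
\[
\partial P=\beta\cup\tau\beta\cup\gamma\qquad\text{and}\qquad P\cap\Delta_i=\beta .
\]
The curve $\gamma$ is strongly invertible. Let $Y$ be the result of surgery on $(\beta,\tau\beta,\gamma)$ with coefficients $(\epsilon,\epsilon,-\epsilon)$, measured against the framing given by $P$. On $\beta$ and $\tau\beta$ this is the Seifert framing. Let $F$ denote the surface $F_0$ regarded in $Y$.

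\begin{lem}\label{lem:brunnian}
For $i=1,2$, there is a diffeomorphism $Y\to S^3$ which restricts to the identity from $F\smallsetminus s_i$ to $F_0\smallsetminus s_i$. The same holds with $\tau s_i$ in place of $s_i$.
\end{lem}

\begin{proof}
The disk $\Delta_i$ misses $\tau\beta$, $\gamma$ and $F_0\smallsetminus s_i$, so blowing down $\beta$ changes none of these. The remaining curves $\tau\beta$ and $\gamma$ cobound the annulus $P\cup\Delta_i$, which misses $F_0\smallsetminus s_i$. Their coefficients relative to this annulus are $\epsilon$ and $-\epsilon$. The two surgeries therefore cancel by a twist supported near the annulus. The second claim follows by symmetry.
\end{proof}

In particular $Y\cong S^3$. A strong inversion extends over every Dehn filling, so $\tau$ induces an involution of $Y$ which preserves $F$. We define the strongly invertible knot
\[
K=\partial F,
\]
with preferred half-axis $h\subset F$.

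\subsection{Slice surfaces}

\begin{lem}\label{lem:upper}
The knot $K$ has Alexander polynomial one, and $\eg(K)\leq1$.
\end{lem}

\begin{proof}
The disk $\Delta_1$ shows that $\beta$ has linking number zero with every curve on $F_0$. The same then holds for $\tau\beta$ and $\gamma$. Hence $F$ has the same Seifert form as $F_0$, whose boundary is the unknot.

The band moves along $a_1$ and $\tau a_1$ give an invariant genus-one cobordism from $K$ to the boundary of $F\smallsetminus(s_1\cup\tau s_1)$. This is an unknot by Lemma~\ref{lem:brunnian}, so we may cap it off with an invariant disk.
\end{proof}

\begin{lem}\label{lem:isotopy}
We have $\ieg(K)=0$.
\end{lem}

\begin{proof}
Let $\alpha$ be one of the arcs $a_1,\tau a_1,a_2,\tau a_2$. The band move along $\alpha$ turns $K$ into the boundary of $F$ cut along $\alpha$. By Lemma~\ref{lem:brunnian}, this is a two-component unlink. Capping it off with the trivial disks gives a slice disk $D(\alpha)$. By the uniqueness of trivial disks, $\tau D(\alpha)\simeq D(\tau\alpha)$, where $\simeq$ denotes isotopy rel boundary.

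Now let $\alpha'$ be one of the two arcs in the other summand. The band along $\alpha'$ lies in $F$ cut along $\alpha$. So Lemma~\ref{lem:brunnian} identifies the unlink, \emph{together with this band}, with the corresponding configuration for $F_0$. There the band is the one along $a$ or $\tau a$ on the unknot $\partial T$. This band is trivial: together with the disk removed from the Clifford torus, it forms an unknotted, untwisted annulus.

Hence the band moves along $\alpha$ and $\alpha'$ together produce a three-component unlink. Capping off with the trivial disks gives a slice disk $D(\alpha,\alpha')$, in which the saddle along $\alpha'$ cancels against a minimum. Thus $D(\alpha,\alpha')\simeq D(\alpha)$. The two bands are disjoint, so their order can be exchanged, and the same argument gives $D(\alpha,\alpha')\simeq D(\alpha')$. Therefore
\[
D(a_1)\simeq D(a_2)\simeq D(\tau a_1)\simeq\tau D(a_1).\qedhere
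\]
\end{proof}

\subsection{The quotient knot}

\begin{lem}\label{lem:quotient}
The knot $q=q(K,h)$ satisfies $\varphi(q)\geq1$.
\end{lem}

\begin{proof}
The knot $q$ is the boundary of $G=F/\tau$. In the quotient, the surgery on $\gamma$ replaces a ball disjoint from $G_0$ by another ball. So $G$ is obtained from $G_0$ by $\epsilon$-surgery on $\beta$ alone. Since $\beta$ has linking number zero with every curve on $G_0$, this changes neither the Gordon-Litherland form nor the Euler number. Hence $\sigma(q)=\sigma(\partial G_0)=0$.

The curve $k\subset G$ is now a right-handed trefoil. It runs once over each M\"obius band, so it is two-sided and nonseparating. Its square under the Gordon-Litherland form is $1+1=2$. Its annular neighborhood in $G$ therefore has one positive full twist, and is bounded by the $(2,2)$-cable of the trefoil.

The complement of this annulus in $G$ is a pair of pants joining $q$ to the cable link. It orients the two components of the link in parallel, since otherwise $G$ would be orientable. One further oriented band adds a positive crossing. We obtain a genus-one cobordism from $q$ to the $(2,3)$-cable $C$ of the right-handed trefoil.

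The knot $C$ is an L-space knot \cite{Hedden}. Its Alexander polynomial is
\[
(t^2-1+t^{-2})(t-1+t^{-1})=t^3-t^2+1-t^{-2}+t^{-3},
\]
which is that of $T_{3,4}$. Hence $\upsilon(C)=-2$, and so $\upsilon(q)\leq-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The trefoil bounds an invariant surface of genus one. Lemmas~\ref{lem:upper} and \ref{lem:isotopy} thus give $\ieg(K_{b,c})\leq b$ and $\eg(K_{b,c})\leq c$. Since $\sigma(K_{b,c})=-2b$, we have $g_4(K_{b,c})=\ieg(K_{b,c})=b$.

The quotient knots of the trefoil have diagrams with at most three crossings, so $\varphi$ vanishes on them. By Lemma~\ref{lem:quotient} and additivity, the quotient knot of $K_{b,c}$ has $\varphi\geq c-b$. Theorem~\ref{thm:bound} now shows that every invariant surface, for any smooth extension of $\tau$, has genus at least $(c-b)+b=c$. The first claim is the case $b=0$.
\end{proof}

\section{The Borel Complex of the Positron Knot}

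\subsection{Algebraic setup}
Let $\F=\Z/2\Z$. For a complex $C$ with an involution $\tau$, let $C_Q=C\otimes\F[Q]$, with differential $\partial_Q=\partial+Q(1+\tau)$. Given two such complexes, we have the usual cup product of group cohomology,
\[
C_Q\otimes C'_Q\to(C\otimes C')_Q,\qquad yQ^i\smile y'Q^j=(y\otimes\tau^iy')\,Q^{i+j}.
\]
Expanding both sides of the Leibniz rule shows that this is a chain map.

Now let $C$ be the reduced Bar-Natan complex of a transvergent diagram of a strongly invertible knot $L$. This is a free bigraded complex over $\F[u]$, in which circles are labeled by $1$ or $x$ and $x^2=ux$. The variables $u$ and $Q$ have bigradings $(0,-2)$ and $(1,0)$. We use the following results from \cite[Theorem 1.1 and Sections 5.2, 6.1 and 6.4]{BDMS}.
\begin{enumerate}
\item We have $u^{-1}H_*(C_Q)\cong\F[u^{\pm1},Q]$, with $1$ in bigrading $(0,0)$.
\item If $H_*(C_Q)$ has a $u$-nontorsion class in bigrading $(A,i)$, then $i\leq2\eg(L)$.
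\item The complex of an equivariant connected sum is the tensor product of the complexes over $\F[u]$, with the diagonal involution.
\end{enumerate}

\begin{lem}\label{lem:cup}
Let $\xi\in C$ be a $\tau$-invariant cycle of bigrading $(0,0)$ whose class in $H_*(C)$ is $u$-nontorsion. If $Q^A\xi$ is a boundary in $C_Q/u$ for some $A$, then $\eg(\#_mL)\geq m$ for all $m$.
\end{lem}

\begin{proof}
Write $Q^A\xi=\partial_Q\zeta+uz$. Then $z$ is a cycle of bigrading $(A,2)$. Taking cup products and using the invariance of $\xi$, we see that $u^mz^{\smile m}$ is homologous to $Q^{mA}\xi^{\otimes m}$. The cycle $\xi^{\otimes m}$ is $u$-nontorsion modulo $Q$, so it represents $1\in\F[u^{\pm1},Q]$. Hence $z^{\smile m}$ is $u$-nontorsion. It lies in bigrading $(mA,2m)$, so (2) and (3) give the claim.
\end{proof}

To check the hypothesis, we use a combinatorial form of Smith theory. Let $\mathcal X$ be a finite set with an involution $\tau$. Let $\ell$ be a $\tau$-invariant function on the subsets of $\mathcal X$ which is nondecreasing under inclusion, and fix a value $\ell_0$. Define two complexes over $\F$:
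\begin{itemize}
\item $E$ has a generator $e_v$ for each subset $v$ with $\ell(v)=\ell_0$. Its differential is $\partial e_v=\sum e_{v\cup\{i\}}$, summed over $i\notin v$ with $\ell(v\cup\{i\})=\ell_0$.
\item $E^{\mathrm{fix}}$ is spanned by the invariant subsets $v$ with $\ell(v)=\ell_0$. Its differential is $dv=\sum v\cup O$, summed over orbits $O\not\subset v$ with $\ell(v\cup O)=\ell_0$.
\end{itemize}

\begin{lem}\label{lem:smith}
Let $o$ be an invariant subset which is maximal among all subsets with $\ell=\ell_0$. If $o$ is a boundary in $E^{\mathrm{fix}}$, then $Q^Ae_o$ is a boundary in $E_Q$ for some $A$.
\end{lem}

\begin{proof}
We construct a chain map $\Psi\colon E^{\mathrm{fix}}\to E_Q$ such that $\Psi(v)$ is the sum of $Q^{A(v)}e_v$ and terms involving $e_w$ with $w\supsetneq v$. The lemma follows, since maximality gives $\Psi(o)=Q^{A(o)}e_o$.

First suppose that $\ell$ is constant. Then both complexes are tensor products over the orbits. For an orbit with one element, let $\Psi(v)=e_v$. For an orbit $\{i,\tau i\}$ with two elements, let
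\[
\Psi(\varnothing)=Qe_\varnothing+e_{\{i\}},\qquad\Psi(\{i,\tau i\})=e_{\{i,\tau i\}}.
\]
These are chain maps, and their cup product has the required form.

For general $\ell$, the map just constructed preserves the subcomplexes spanned by $\{\ell\geq\ell_0\}$ and by $\{\ell>\ell_0\}$. We take the induced map on their quotient.
\end{proof}

\subsection{The diagram}\label{sec:diagram}
We use the transvergent diagram of $J$ with the following PD code. The involution acts on edges by $i\mapsto36-i\pmod{34}$. It exchanges the crossings in each of the six primed pairs and fixes the other five.
\[
\begin{array}{lll}
\cx a=[1,27,2,26]&\cx a'=[9,1,10,34]&\cx x_1=[4,31,5,32]\\
\cx b=[19,2,20,3]&\cx b'=[33,16,34,17]&\cx x_2=[30,5,31,6]\\
\cx c=[3,13,4,12]&\cx c'=[23,33,24,32]&\cx w=[14,21,15,22]\\
\cx d=[13,7,14,6]&\cx d'=[29,23,30,22]&\cx y=[8,27,9,28]\\
\cx e=[18,26,19,25]&\cx e'=[10,18,11,17]&\cx z=[24,11,25,12]\\
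\cx f=[20,8,21,7]&\cx f'=[28,16,29,15]&
\end{array}
\]
The $0$-resolution of $[i,j,k,l]$ joins $i$ to $j$ and $k$ to $l$. The negative crossings are $\cx b$, $\cx b'$ and the five on the axis. We place the basepoint on edge $1$.

\begin{rmk}\label{rmk:diagram}
This code is quoted from memory from Sano's program \texttt{yui}, where it represents the knot $J$ of \cite{Hayden,HS}; see \cite{Sano,Sano2}, which list the knot as $17nh_{73}$. As expected, the diagram has Alexander polynomial one, and the oriented resolution of either $\cx e$ or $\cx e'$ gives a two-component unlink. We have not matched it with the picture in \cite{BDMS} by an explicit isotopy. The proof below uses only the code.
\end{rmk}

\begin{lem}\label{lem:Jupper}
We have $\eg(J)\leq1$.
\end{lem}

\begin{proof}
The oriented resolutions at $\cx a$ and $\cx a'$ give an invariant genus-one cobordism to a knot. In its diagram, $\cx y$ is a kink. Reidemeister II moves then remove, in order,
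\[
(\cx b,\cx e),\quad(\cx b',\cx e'),\quad(\cx c,\cx z),\quad(\cx c',\cx x_1),\quad(\cx d,\cx x_2),\quad(\cx d',\cx w).
\]
Two crossings remain, so this knot is the unknot.
\end{proof}

\subsection{The calculation}
The oriented resolution $o$ has six circles, all of them invariant. Listed by their edges, they are
\begin{gather*}
S_1=\{1,9,27\},\qquad S_2=\{2,8,10,16,18,20,26,28,34\},\\
S_3=\{3,7,11,13,15,17,19,21,23,25,29,33\},\\
S_4=\{4,12,24,32\},\qquad S_5=\{5,31\},\qquad S_6=\{6,14,22,30\}.
\end{gather*}
Let $\mathfrak s$ be the canonical Lee cycle which labels $S_1$ by $x$. It labels adjacent circles by $x$ and $x+u$. Let $\xi$ be obtained from $\mathfrak s$ by changing the label on $S_5$ to $1$.

The only crossings touching $S_5$ are $\cx x_1$ and $\cx x_2$, and these are $1$-resolved in $o$. Hence $\xi$ is a cycle. It is $\tau$-invariant, its homological grading is zero, and its reduced quantum grading is
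\[
6-2\cdot5+(n_+-n_-)+1=0 .
\]
After inverting $u$, the complex splits according to colorings of the edges by $x$ and $x+u$, and $\mathfrak s$ spans one of the summands. Since $u\cdot 1=x+(x+u)$, the component of $u\xi$ in this summand is $\mathfrak s$. So $\xi$ is $u$-nontorsion.

\begin{lem}\label{lem:relation}
For some $A$, the cycle $Q^A\xi$ is a boundary in $C_Q/u$.
\end{lem}

\begin{proof}
Keep $\cx x_1$ and $\cx x_2$ in their $1$-resolutions, and let $\mathcal X$ be the set of the other fifteen crossings. Identify a resolution with the set $v\subset\mathcal X$ of its $1$-resolved crossings. Let $\ell(v)$ be $|v|$ minus the number of circles. A split preserves $\ell$, while a merge raises it by two. Put $\ell_0=\ell(o)$.

Let $e_v$ be the generator which labels $S_5$ by $1$ and every other circle by $x$. Modulo $u$, a split sends $x$ to $x\otimes x$ and a merge kills $x\otimes x$. So the $e_v$ with $\ell(v)=\ell_0$ span a subcomplex of $C/u$, which is the complex $E$ of Lemma~\ref{lem:smith}. We have $\xi=e_o$ modulo $u$. The set $o$ is maximal, because every edge of the cube leaving $o$ is a merge. It remains to show that $o$ is a boundary in $E^{\mathrm{fix}}$.

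Write $[\cx{ya}]$ for the resolution obtained from $o$ by switching the orbits of $\cx y$ and $\cx a$, and so on. The four resolutions below have $\ell=\ell_0$. We list their circles other than $S_5$ and $S_6$, writing $*$ for a circle made up of all remaining edges. We also list the $0$-resolved orbits whose crossings join a circle to itself.
\[
\begin{array}{l|l|l}
v&\text{circles}&\text{orbits}\\\hline
{[\cx y]}&S_3,\ S_4,\ *&\cx y,\ \cx a\\
{[\cx{yab}]}&\{1,10,18,26\},\ S_4,\ *&\cx b,\ \cx y,\ \cx f\\
{[\cx{abz}]}&\{1,10,18,26\},\ \{2,4,9,11,12,17,19,24,25,27,32,34\},\ *&\cx z,\ \cx f\\
{[\cx{yabfz}]}&\{1,10,18,26\},\ \{3,7,13,20\},\ \{16,23,29,33\},\ *&\cx y,\ \cx z
\end{array}
\]
Whenever a listed orbit is a pair, its two chords do not interleave, so switching it creates two new circles. Therefore
\begin{align*}
d[\cx y]&=o+[\cx{ya}],&
d[\cx{yab}]&=[\cx{ya}]+[\cx{ab}]+[\cx{yabf}],\\
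d[\cx{abz}]&=[\cx{ab}]+[\cx{abfz}],&
d[\cx{yabfz}]&=[\cx{abfz}]+[\cx{yabf}].
\end{align*}
The right-hand sides sum to $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
Lemmas~\ref{lem:cup} and \ref{lem:relation} give $\eg(\#_mJ)\geq m$, and Lemma~\ref{lem:Jupper} gives the reverse inequality.
\end{proof}

\section{The Topological Category}\label{sec:top}

For $n\geq1$, let $P_n$ be the pretzel knot $P(2n+1,-2n-1,2n+1)$, with the strong inversion that exchanges its outer columns. Its standard genus-one Seifert surface is invariant. Over $\Lambda=\Z[t^{\pm1}]$, its Alexander module is $\Lambda/f_n\oplus\Lambda/\overline{f_n}$, where $f_n=(n+1)t-n$ and $\bar t=t^{-1}$. We will take
\[
L_m=P_{n_1}\#\cdots\#P_{n_m},\qquad n_i=i\cdot m!,
\]
with each summand mirrored if necessary, as specified below.

\subsection{A signature on the positive real axis}
Let $\Sigma$ be a connected, oriented, locally flat surface of genus $g$, either bounded by a knot in $B^4$ or closed in $S^4$. Suppose that $\tau$ is an orientation-preserving involution which preserves $\Sigma$ and reverses its orientation. Let $X$ be the exterior of $\Sigma$ and let $R=\R[t^{\pm1}]$. Modulo torsion, $H_2(X;R)$ is free of rank $\chi(X)=2g$ and carries a nondegenerate Hermitian intersection form $\lambda$.

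Lift $\tau$ to the infinite cyclic cover of the complement of $\Sigma$. The lift satisfies $\tau t=t^{-1}\tau$. Its square is a deck transformation commuting with $\tau$, and is therefore trivial. Moreover $\lambda(\tau x,\tau y)=\overline{\lambda(x,y)}$. It follows that
\[
\mu(x,y)=\lambda(x,\tau y)
\]
is a symmetric $R$-bilinear form with $\mu(\tau x,\tau y)=\overline{\mu(x,y)}$.

For $r>0$, let $\theta_\Sigma(r)$ be the signature of $\mu$ at $t=r$. Changing the lift multiplies $\mu$ by a power of $t$, so $\theta_\Sigma$ does not depend on this choice. We have $\theta_\Sigma(r)=\theta_\Sigma(r^{-1})$ and $|\theta_\Sigma|\leq2g$.

\begin{lem}\label{lem:nearone}
The function $\theta_\Sigma$ vanishes near $r=1$. If $\Sigma$ is closed, it vanishes identically.
\end{lem}

\begin{proof}
Localize at the prime $t-1$. Since $H_1(X;\Z)=\Z$, the module $H_1(X;R)$ becomes zero. By duality, $\lambda$ then presents $H_1(\partial X;R)$, which becomes $(R/(t-1))^{2g}$. As $\lambda$ has rank $2g$, we conclude that $\mu=(t-1)\mu'$ with $\mu'$ nonsingular at $t=1$. Thus $\theta_\Sigma$ takes opposite constant values on the two sides of $1$. These values are also equal, since $\theta_\Sigma(r)=\theta_\Sigma(r^{-1})$, so they are zero.

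If $\Sigma$ is closed, then $\partial X=\Sigma\times S^1$ becomes acyclic once $t-1$ is inverted. So $\mu$ is nonsingular at every $r\neq1$, and $\theta_\Sigma$ is locally constant there.
\end{proof}

\begin{lem}\label{lem:toplower}
For a suitable choice of mirror images, $\eg^{\,\mathrm{top}}(L_m)=m$.
\end{lem}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be two invariant surfaces for the same knot, possibly for different extensions of $\tau$. Glue them to form a closed invariant surface in $S^4$. The knot exterior is acyclic over $\R(t)$, so over this field the form of the closed surface is $\mu_\Sigma\oplus-\mu_{\Sigma'}$. By Lemma~\ref{lem:nearone}, $\theta_\Sigma=\theta_{\Sigma'}$ away from finitely many points. The same Mayer-Vietoris argument shows that $\theta$ is additive under boundary sums, again away from finitely many points.

Let $\Sigma_n$ be the pushed-in Seifert surface of $P_n$. Its exterior has fundamental group $\Z$, so $\lambda$ presents $H_1(\partial X;R)$. Hence $\det\mu$ is a unit multiple of $(t-1)^2f_n\overline{f_n}$. On $(1,\infty)$ this has a single root $(n+1)/n$, which is simple. The form has rank two and has signature zero near $1$, so it is definite beyond this root. Mirror $P_n$ if necessary so that $\theta_{\Sigma_n}(r)=2$ for $r>2$.

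Every invariant surface for $L_m$ then has $\theta(r)=2m$ for large $r$, and so has genus at least $m$. The boundary sum of the $\Sigma_{n_i}$ attains this bound.
\end{proof}

\subsection{Uniqueness of a genus-two surface}
A \emph{$\Z$-surface} is a locally flat surface in $B^4$ whose complement has fundamental group $\Z$. For $p\in\Lambda$, let $H(p)$ be the Hermitian form $\left(\begin{smallmatrix}0&p\\\bar p&0\end{smallmatrix}\right)$. Its boundary $\partial H(p)$ is the hyperbolic linking form on $\Lambda/p\oplus\Lambda/\bar p$, which is isometric to its negative.

For a genus $g$ surface bounded by $L$, the boundary of the exterior has Blanchfield form $\Bl_L\oplus\,\partial H(t-1)^{\oplus g}$ \cite[Section 5]{CP}. Suppose that $\lambda$ is a nondegenerate Hermitian form of rank $2g$ over $\Lambda$ which presents this linking form and vanishes at $t=1$. Conway-Piccirillo-Powell \cite[Section 1.2]{CPP} prove that the genus $g$ $\Z$-surfaces for $L$ with equivariant intersection form $\lambda$, up to isotopy rel boundary, are in bijection with $\Aut(\Bl_L)/\Aut(\lambda)$.

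\begin{lem}\label{lem:topupper}
We have $\ieg^{\,\mathrm{top}}(L_m)\leq2$.
\end{lem}

\begin{proof}
We first check that $t-1,f_{n_1},\dots,f_{n_m}$ are pairwise comaximal in $\Lambda$. Since $f_n=n(t-1)+t$, both $t-1$ and $n$ are units modulo $f_n$. For $i\neq j$ we have $f_{n_i}-f_{n_j}=(n_i-n_j)(t-1)$, and $n_i-n_j$ divides $n_i^2$. So $f_{n_j}$ is a unit modulo $f_{n_i}$.

Put $f=\prod_if_{n_i}$. The Alexander module of $L_m$ is then $\Lambda/f\oplus\Lambda/\bar f$. The polynomials $f$ and $\bar f$ have no common factor. So each summand is isotropic, and there are no nonzero homomorphisms between the two summands. Hence $\Bl_{L_m}\cong\partial H(f)$, and an automorphism of this form is determined by the unit of $\Lambda/f$ by which it acts on the first summand.

Let $\lambda=H((t-1)f)\oplus H(t-1)$. By comaximality, $\lambda$ satisfies the hypotheses above with $g=2$. Reorder the basis to write
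\[
\lambda=\begin{pmatrix}0&N\\N^*&0\end{pmatrix},\qquad N=(t-1)\begin{pmatrix}f&0\\0&1\end{pmatrix}.
\]
Let $w\in\Lambda$ be a unit modulo $f$, and choose $v,c\in\Lambda$ with $wv-cf=1$. The matrices
\[
U=\begin{pmatrix}w&f\\c&v\end{pmatrix},\qquad U'=\begin{pmatrix}w&1\\cf&v\end{pmatrix}
\]
are invertible and satisfy $UN=NU'$. So $U\oplus(U'^*)^{-1}$ is an isometry of $\lambda$, and it acts on the summand $\Lambda/f$ of the cokernel as multiplication by $w$. Therefore $\Aut(\Bl_{L_m})/\Aut(\lambda)$ is a single point.

It follows that $L_m$ bounds exactly one genus-two $\Z$-surface $\Sigma$ with form $\lambda$, up to isotopy rel boundary. The surface $\tau\Sigma$ is also a $\Z$-surface for $L_m$, and its form is $\bar\lambda\cong\lambda$. So $\tau\Sigma$ is isotopic to $\Sigma$ rel boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Combine Lemmas~\ref{lem:toplower} and \ref{lem:topupper}.
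\end{proof}

\begin{thebibliography}{BDMS}
\bibitem[BC]{BC} K.~Boyle and W.~Chen, \emph{Equivariant unknotting numbers of strongly invertible knots}, preprint.
\bibitem[BDMS]{BDMS} M.~Borodzik, I.~Dai, A.~Mallick and M.~Stoffregen, \emph{Khovanov homology and equivariant surfaces}, arXiv:2507.13642.
\bibitem[BI]{BI} K.~Boyle and A.~Issa, \emph{Equivariant 4-genera of strongly invertible and periodic knots}, J. Topol. 15 (2022), 1635--1674.
\bibitem[CP]{CP} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. 27 (2023).
\bibitem[CPP]{CPP} A.~Conway, L.~Piccirillo and M.~Powell, \emph{4-manifolds with boundary and fundamental group $\Z$}, arXiv:2205.12774.
\bibitem[DMS]{DMS} I.~Dai, A.~Mallick and M.~Stoffregen, \emph{Equivariant knots and knot Floer homology}, J. Topol. 16 (2023).
\bibitem[DP]{DP} A.~Di Prisa, \emph{Equivariant algebraic concordance of strongly invertible knots}, arXiv:2303.11895.
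\bibitem[Fra]{Framba} G.~Framba, \emph{Equivariant grid homology for strongly invertible knots}, arXiv:2607.04477.
\bibitem[GL]{GL} C.~McA.~Gordon and R.~A.~Litherland, \emph{On the signature of a link}, Invent. Math. 47 (1978).
\bibitem[GMS]{GMS} J.~Gonz\'alez-Meneses, P.~M.~G.~Manch\'on and M.~Silvero, \emph{A geometric description of the extreme Khovanov cohomology}, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018).
\bibitem[GR]{GR} C.~Gille and L.-H.~Robert, \emph{A signature invariant for knotted Klein graphs}, Algebr. Geom. Topol. 18 (2018).
\bibitem[Hay]{Hayden} K.~Hayden, \emph{Corks, covers, and complex curves}, arXiv:2107.06856.
\bibitem[Hed]{Hedden} M.~Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009).
\bibitem[HS]{HS} K.~Hayden and I.~Sundberg, \emph{Khovanov homology and exotic surfaces in the 4-ball}, J. Reine Angew. Math. 809 (2024).
\bibitem[Iel]{Ielo} G.~E.~Ielo, \emph{Equivariant signature jumps on the equivariant $\mathbb{Q}$-concordance group}, arXiv:2612.04652.
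\bibitem[Liv]{Livingston} C.~Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. 29 (1982).
\bibitem[Mar]{Marumoto} Y.~Marumoto, \emph{Relations between some conjectures in knot theory}, Math. Sem. Notes Kobe Univ. 5 (1977).
\bibitem[MP]{MP} A.~N.~Miller and M.~Powell, \emph{Strongly invertible knots, equivariant slice genera, and an equivariant algebraic concordance group}, arXiv:2208.11571.
\bibitem[OSS1]{OSS1} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).
\bibitem[OSS2]{OSS2} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017).
\bibitem[Sak]{Sakuma} M.~Sakuma, \emph{On strongly invertible knots}, in Algebraic and Topological Theories (Kinosaki, 1984), 176--196.
\bibitem[San1]{Sano} T.~Sano, \emph{Involutive Khovanov homology and equivariant knots}, Algebr. Geom. Topol. 25 (2025), 5059--5111.
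\bibitem[San2]{Sano2} T.~Sano, \emph{Involutive Khovanov homology and equivariant knots II}, arXiv:2608.07114.
\bibitem[Wal]{Waldhausen} F.~Waldhausen, \emph{\"Uber Involutionen der 3-Sph\"are}, Topology 8 (1969).
\bibitem[Xia]{Xiao} Y.~Xiao, \emph{Real link Floer homology}, arXiv:2604.21240.
\bibitem[Zem]{Zemke} I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).
\end{thebibliography}

\end{document}
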